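\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf A short proof of the existence and stability of stationary solutions to the full compressible Navier-Stokes-Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Zhao proved that the full compressible Navier-Stokes-Korteweg system in $\R^3$, with a small mass source, external force and energy source, has a unique small stationary solution, and that this solution is stable in $H^4\times H^3\times H^3$. We give a short proof of both theorems, with the same hypotheses and norms. Only linear problems with constant coefficients are used. The stationary solution is obtained from the implicit function theorem in weighted spaces that are closed under multiplication. Stability follows from one contraction argument on the whole time interval $[0,\infty)$, which also shows that the perturbation tends to zero in $H^4\times H^3\times H^3$.
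\end{abstract}

\section{Introduction}

The density $\rho>0$, velocity $v$ and temperature $\theta>0$ of a viscous, heat-conducting fluid with capillarity (see Dunn and Serrin \cite{DS}) are governed, in the form studied by Chen and Zhao \cite{CZ}, by
\begin{equation}\label{nsk}
\left\{\begin{aligned}
&\rho_t+\nabla\cdot(\rho v)=G,\\
&\rho\big(v_t+(v\cdot\nabla)v\big)=\mathcal Av-\nabla P+\kappa\rho\nabla\Delta\rho+\rho F-vG,\\
&C_V\rho(\theta_t+v\cdot\nabla\theta)+\theta P_\theta\nabla\cdot v=\tilde\alpha\Delta\theta+\Psi+\Phi+H+\big(\tfrac12|v|^2-C_V\theta\big)G
\end{aligned}\right.
\end{equation}
for $x\in\R^3$ and $t>0$, with initial data
\begin{equation}\label{data}
(\rho,v,\theta)|_{t=0}=(\rho_0,v_0,\theta_0)\to(\bar\rho,0,\bar\theta)\quad\text{as }|x|\to\infty .
\end{equation}
The mass source $G(x)$, the force $F(x)$ and the energy source $H(x)$ are given, and
\begin{gather*}
\mathcal Av=\mu\Delta v+(\mu+\mu')\nabla(\nabla\cdot v),\qquad
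\Psi=\mu'(\nabla\cdot v)^2+\tfrac\mu2|\nabla v+(\nabla v)^{T}|^2,\\
\Phi=\kappa\big(\tfrac12|\nabla\rho|^2+\rho\Delta\rho\big)\nabla\cdot v-\kappa(\nabla\rho\otimes\nabla\rho):\nabla v .
\end{gather*}
The constants $\bar\rho,\bar\theta,\kappa,\mu,\tilde\alpha,C_V$ are positive, and $\frac23\mu+\mu'\ge0$. The pressure $P(\rho,\theta)>0$ is smooth, with $P_\rho,P_\theta>0$. The \emph{stationary problem} is \eqref{nsk} without the time derivatives. In that problem we treat $\rho$ as a function of $(P,\theta)$, as we may since $P_\rho>0$.

\medskip
\noindent{\bf Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, $\|\cdot\|_k$ for that of $H^k(\R^3)$, and
\[
\|(n,w,\zeta)\|_{4,3,3}=\|n\|_4+\|w\|_3+\|\zeta\|_3,\qquad \omega(x)=1+|x|.
\]
The same symbol is used for a space of scalar functions and for its vector-valued versions. A bar denotes the value at $(\bar\rho,\bar\theta)$, as in $\bar P=P(\bar\rho,\bar\theta)$. The positive constants $c,C$ depend only on $P$ and the constants listed above, and $\simeq$ denotes equivalence of norms.

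\begin{Definition}
Let $I,J,N$ be the Banach spaces with the norms
\begin{align*}
\|\sigma\|_I&=\|\sigma\|_{L^6}+\|\omega^2(\sigma,\nabla\sigma)\|_{L^\infty}+\sum_{j=1}^4\|\omega^j(\nabla^j\sigma,\nabla^{j+1}\sigma,\nabla^{j+2}\sigma)\|,\\
\|v\|_J&=\|v\|_{L^6}+\|\omega v\|_{L^\infty}+\|\omega^2(\nabla v,\nabla^2v)\|_{L^\infty}+\sum_{j=1}^5\|\omega^{j-1}\nabla^jv\|,\\
\|\vartheta\|_N&=\|\vartheta\|_{L^6}+\|\omega\vartheta\|_{L^\infty}+\|\omega^2(\nabla\vartheta,\nabla^2\vartheta)\|_{L^\infty}+\sum_{j=1}^5\|\omega^{j-1}(\nabla^j\vartheta,\nabla^{j+1}\vartheta)\|,
\end{align*}
and let $\Lambda=I\times J\times N$ carry the sum of these norms. The set $\dot\Lambda_\epsilon$ consists of the triples with $\|(\sigma,v,\vartheta)\|_\Lambda<\epsilon$ for which
\[
\nabla\cdot v=\nabla\cdot V_1+V_2,\qquad \|\omega^3V_1\|_{L^\infty}+\|\omega^{-1}V_2\|_{L^1}\le\epsilon
\]
for some $V_1,V_2$. For a source of the form $S=\nabla\cdot S_1+S_2$ we put
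\[
\|S\|_{\mathcal L}=\sum_{j=1}^3\|\omega^{j+1}\nabla^jS\|+\|\omega^3(S,\nabla S)\|_{L^\infty}+\|\omega^2S_1\|_{L^\infty}+\|S_2\|_{L^1}.
\]
\end{Definition}

In \cite{CZ} the norms of $I,J,N$ are called $I^4,J^5,N^5$. The first theorem of that paper is the following.

\begin{Theorem}\label{T1}
There are $c_0,\epsilon_0>0$ with the following property. Suppose that $0<\epsilon\le\epsilon_0$ and that $(G,F,H)\in H^4\times H^3\times H^4$ satisfies
\begin{equation}\label{small}
\|(G,F,H)\|_{\mathcal L}+\|\omega^4\nabla^4(G,H)\|+\|\omega^{-1}G\|_{L^1}\le c_0\epsilon .
\end{equation}
Then the stationary problem has a solution $(P,v,\theta)=(\bar P+\sigma,v,\bar\theta+\vartheta)$ with $(\sigma,v,\vartheta)\in\dot\Lambda_\epsilon$. It is the only solution with $\|(\sigma,v,\vartheta)\|_\Lambda\le\epsilon$.
\end{Theorem}

Denote the density, velocity and temperature of this solution by $(\rho^*,v^*,\theta^*)$. The second theorem of \cite{CZ} concerns its perturbations.

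\begin{Definition}
For $0<T\le\infty$, let $\mathcal C_T$ be the class of triples $u=(n,w,\zeta)$ with
\[
n\in C([0,T);H^4)\cap C^1([0,T);H^2),\qquad w,\zeta\in C([0,T);H^3)\cap C^1([0,T);H^1).
\]
\end{Definition}

\begin{Theorem}\label{T2}
If $\epsilon_0$ is chosen small enough, there are $\delta,C>0$ such that the following holds. If $u_0=(\rho_0-\rho^*,v_0-v^*,\theta_0-\theta^*)$ satisfies $\|u_0\|_{4,3,3}\le\delta$, then \eqref{nsk}, \eqref{data} has a unique solution $(\rho,v,\theta)=(\rho^*,v^*,\theta^*)+u$ with $u\in\mathcal C_\infty$. It satisfies
\begin{equation}\label{energy}
\|u(t)\|_{4,3,3}^2+\int_0^t\|\nabla u(s)\|_{4,3,3}^2\,ds\le C\|u_0\|_{4,3,3}^2\qquad(t\ge0),
\end{equation}
and $\|u(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{Theorem}

\begin{Remark}
The proof gives a little more. The stationary solution is a $C^1$ function of the sources, uniqueness holds in $\mathcal C_T$ for every $T$, and $\|u(t)\|_{4,3,3}\to0$.
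\end{Remark}

\begin{Remark}
We have corrected two misprints in the arXiv version of \cite{CZ}. In the final limit of Theorem \ref{T2}, $v$ is printed in place of the perturbation $w$. Also, the balls of $J$ and $N$ are written there as subsets of $H^5$, although the proof works in homogeneous spaces and does not give $v,\vartheta\in L^2$. That property fails in general. Take $G=0$, $F=0$ and a small, radial, nonzero $H\ge0$ in $C_c^\infty$. Uniqueness makes the solution spherically symmetric, and the mass equation then forces $v=0$. Hence $\vartheta$ is a positive multiple of $|x|^{-1}*H$, which is not in $L^2$.
\end{Remark}

Small solutions of Korteweg systems near a constant state were constructed by Hattori and Li \cite{HL}. Danchin and Desjardins \cite{DD} exploited the parabolic smoothing of the density to work in critical spaces, and Haspot \cite{Ha} did so for heat-conducting fluids. For $\kappa=0$, stationary flows driven by general sources were treated by Shibata and Tanaka \cite{ST} and, with heat conduction, by Qian and Yin \cite{QY}. The proof in \cite{CZ} extends their method. Later, Tsuda \cite{Ts} studied time-periodic solutions of the full Korteweg system under an external force, and Deguchi \cite{De} studied them for $\kappa=0$. Recently Ni, Wang, Zhang and Zhang \cite{NWZZ} constructed stationary solutions of the barotropic Korteweg system by contraction in Besov spaces, using the gain of two derivatives in the density, and proved stability by nonlinear energy estimates. These later works have different hypotheses and conclusions, and we know of no proof of Theorems \ref{T1} and \ref{T2} other than that of \cite{CZ}.

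We now describe the argument. When $\kappa=0$, the term $v\cdot\nabla\rho$ loses a derivative and has to be kept in the linear operator. It is kept there in \cite{CZ} as well. The stationary part of that proof then needs a regularized system, the closed range theorem, a passage to the limit and a chain of weighted energy estimates. The non-stationary part needs a local existence theorem and high-order energy estimates with variable coefficients. None of these steps is needed here. For $\kappa>0$ the density is one derivative smoother than the velocity, so \emph{every} variable-coefficient term can be put on the right-hand side.

The remaining difficulty is that the stationary solution decays only like $|x|^{-1}$. For Theorem \ref{T1}, we express all the norms through one scale of spaces $Z_s$ with $Z_s\cdot Z_t\subset Z_{s+t}$. Once the equations are in conservation form, the nonlinear estimates reduce to adding exponents. For Theorem \ref{T2}, the nonlinearity consists of four types of products. Each is bounded in $H^2\cap\dot H^{-1}$ by the inequalities of H\"older, Sobolev and Hardy, and this is the norm that the linear estimate requires.

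Several ingredients are borrowed. The unknowns $(P,v,\theta)$ come from \cite{QY}, and the representation by the Stokes and Bessel kernels from \cite{ST,CZ}. Lemma \ref{Lconv} is a variant of a lemma of \cite{ST}. Conservation forms are used for slowly decaying solutions in \cite{Ts,De}, and Hardy's inequality is applied to the stationary coefficients in \cite{ST,CZ}. Dyadic rescaling is a standard device for weighted spaces \cite{Ba}. Lemma \ref{Llin} is an $L^2$ form of the smoothing found in \cite{DD,Ha}, proved with a cross term as in \cite{MN}. All our lemmas are proved below from textbook facts.

Section 2 contains the proof of Theorem \ref{T1}, and Section 3 that of Theorem \ref{T2}.

\section{Stationary problem}

Put $(P,\theta)=(\bar P+\sigma,\bar\theta+\vartheta)$, $\varrho=\rho(P,\theta)-\bar\rho$, $a=\rho_P(\bar P,\bar\theta)>0$ and $b=\rho_\theta(\bar P,\bar\theta)$. We write the stationary problem as
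\begin{equation}\label{lin}
\left\{\begin{aligned}
\nabla\cdot v&=g,\\
-\mathcal Av+\nabla\sigma-\kappa\bar\rho\nabla\Delta(a\sigma+b\vartheta)&=f,\\
-\tilde\alpha\Delta\vartheta&=h,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{rhs}
\left\{\begin{aligned}
g&=\bar\rho^{-1}\big(G-\nabla\cdot(\varrho v)\big),\\
f&=\rho F-\nabla\cdot(\rho v\otimes v)+\kappa\varrho\nabla\Delta\varrho+\kappa\bar\rho\nabla\Delta(\varrho-a\sigma-b\vartheta),\\
h&=H+\big(\tfrac12|v|^2-C_V\bar\theta\big)G-C_V\nabla\cdot(\rho v\vartheta)-\theta P_\theta\,g+\Psi+\Phi .
\end{aligned}\right.
\end{equation}
The two formulations are equivalent. Indeed, $\nabla\cdot v=g$ says that $\nabla\cdot(\rho v)=G$, and then
\[
\rho(v\cdot\nabla)v+vG=\nabla\cdot(\rho v\otimes v),\qquad \rho v\cdot\nabla\theta+\theta G=\nabla\cdot(\rho v\vartheta)+\bar\theta G .
\]

\subsection{Weighted spaces}

For an integer $k\ge0$ and $s\ge0$, set
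\[
|u|_{k,s}=\sum_{j=0}^k\|\omega^{s+j-2}\nabla^ju\|,\qquad
\|u\|_{Z^k_s}=\|\omega^su\|_{L^\infty}+|u|_{k,s},\qquad Z_s=Z_s^4 .
\]
These are Banach spaces, and they decrease as $k$ or $s$ increases. Clearly $|\nabla u|_{k-1,s+1}\le C|u|_{k,s}$. Since $\omega^{-2}\in L^2$, we have $|u|_{0,s}\le C\|\omega^su\|_{L^\infty}$, and the constants belong to $Z_0$. Throughout, an inclusion such as $Z_s\cdot Z_t\subset Z_{s+t}$ is understood to include the corresponding norm inequality.

\begin{Lemma}\label{LZ}
Let $2\le k\le6$ and $s,t\ge0$.
\begin{itemize}
\item[(i)] $Z_s^k\cdot Z_t^k\subset Z^k_{s+t}$.
\item[(ii)] If $\phi$ is smooth, then $u\mapsto\phi(u)$ is a $C^1$ map of $Z_0$ into $Z_0$, with derivative $z\mapsto\phi'(u)z$.
\item[(iii)] $\|\omega^{s+j-1/2}\nabla^ju\|_{L^\infty}\le C|u|_{k,s}$ for $0\le j\le k-2$.
\item[(iv)] $|u|_{k,s}\le C\big(|\Delta u|_{k-2,s+2}+\|\omega^su\|_{L^\infty}\big)$ whenever the right-hand side is finite.
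\end{itemize}
\end{Lemma}

\begin{proof}
Let $\Omega_0=\{|y|<2\}$ and $\Omega_\ell=\{\frac12<|y|<2\}$ for $\ell\ge1$, and put $u_\ell(y)=2^{\ell s}u(2^\ell y)$. A change of variables gives
\begin{equation}\label{dyadic}
\|\omega^su\|_{L^\infty}\simeq\sup_{\ell\ge0}\|u_\ell\|_{L^\infty(\Omega_\ell)},\qquad
|u|_{k,s}^2\simeq\sum_{\ell\ge0}2^{-\ell}\|u_\ell\|^2_{H^k(\Omega_\ell)} .
\end{equation}
On each of these two fixed domains we have Moser's inequalities
\[
\|uz\|_{H^k}\le C\big(\|u\|_{L^\infty}\|z\|_{H^k}+\|z\|_{L^\infty}\|u\|_{H^k}\big),\qquad
\|\phi(u)\|_{H^k}\le C_\phi(\|u\|_{L^\infty})\big(1+\|u\|_{H^k}\big)
\]
(see \cite[Chapter 13, Section 3]{Ta}). By \eqref{dyadic}, the first gives (i). The second shows that every smooth function maps bounded sets of $Z_0$ to bounded sets of $Z_0$. Taylor's formula gives smooth $\phi_1,\phi_2$ such that
\[
\phi'(u+z)-\phi'(u)=\phi_1(u,z)z,\qquad \phi(u+z)-\phi(u)-\phi'(u)z=\phi_2(u,z)[z,z],
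\]
so (ii) follows from (i). For (iii), use
\[
\|\nabla^ju_\ell\|_{L^\infty(\Omega_\ell)}\le C\|u_\ell\|_{H^k(\Omega_\ell)}\le C2^{\ell/2}|u|_{k,s}.
\]
For (iv), let $\Omega_0'=\{|y|<4\}$ and $\Omega'_\ell=\{\frac14<|y|<4\}$ for $\ell\ge1$. Interior elliptic regularity \cite[Theorem 8.10]{GT} gives
\[
\|u_\ell\|_{H^k(\Omega_\ell)}\le C\big(\|\Delta u_\ell\|_{H^{k-2}(\Omega'_\ell)}+\|u_\ell\|_{L^2(\Omega'_\ell)}\big).
\]
Square this, multiply by $2^{-\ell}$ and sum. The sets $2^\ell\Omega_\ell'$ have bounded overlap, so (iv) follows.
\end{proof}

Part (iii), applied to $\nabla u$, gives
\begin{equation}\label{ptw}
\|\omega^{5/2}\nabla^2u\|_{L^\infty}+\|\omega^{7/2}\nabla^3u\|_{L^\infty}\le C|\nabla u|_{4,2}.
\end{equation}
Comparing the definitions and using \eqref{ptw} and $\omega^{-1}\in L^6$, we find
\begin{equation}\label{equiv}
\|u\|_J\simeq\|u\|_{Z_1}+\|\nabla u\|_{Z_2},\qquad
\|u\|_N\simeq\|u\|_J+\|\nabla^2u\|_{Z_2},\qquad
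\|u\|_I\simeq\|u\|_N+\|u\|_{Z_2}.
\end{equation}
In particular $I\subset N\subset J\subset Z_1$.

The right-hand sides of \eqref{lin} decay like $|x|^{-3}$, so they just fail to be integrable. We require only that their integrals over large balls stay bounded. Fix $\chi\in C_c^\infty(\{|y|<\frac12\})$ with $0\le\chi\le1$ and $\chi=1$ for $|y|\le\frac14$. Put $\chi_R=\chi(\cdot/R)$ and
\[
[f]=\sup_{R\ge1}\Big|\int\chi_Rf\,dy\Big|.
\]
One integration by parts shows that
\begin{equation}\label{flux}
[\nabla\cdot f_1+f_2]\le C\big(\|\omega^2f_1\|_{L^\infty}+\|f_2\|_{L^1}\big).
\end{equation}
Let $Y$ be the Banach space with norm $\|f\|_{Z^3_3}+[f]$, and let
\[
Y_+=Y\cap Z_2,\qquad\mathcal Y=Y_+\times Y\times Y_+ .
\]
By \eqref{flux}, the hypothesis \eqref{small} implies
\begin{equation}\label{dataY}
\|(G,F,H)\|_{\mathcal Y}\le Cc_0\epsilon .
\end{equation}

\begin{Lemma}\label{LY}
The following rules hold.
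\begin{itemize}
\item[(i)] $Z_4\subset Y_+$, \ $Z_1\cdot Y\subset Y$ \ and \ $Z_1\cdot Y_+\subset Y_+$.
\item[(ii)] $J\cdot J\subset J$ \ and \ $\nabla(J\cdot J)\subset Y_+$.
\item[(iii)] $\nabla Y_+\subset Y$ \ and \ $\nabla\Delta N\subset Y$.
\item[(iv)] If $\phi$ is smooth and $\phi(0)=0$, then $u\mapsto\phi(u)$ is a $C^1$ map of $N$ into $N$, whose derivative at $0$ is $z\mapsto\phi'(0)z$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Since $\omega^{-4}\in L^1$, we have $Z^3_4\subset Y$. Now use Lemma \ref{LZ}(i).

(ii) If $u,z\in J$, then $uz\in Z_2$ and $\nabla(uz)=u\nabla z+z\nabla u\in Z_3$. The quantity $[\nabla(uz)]$ is bounded by \eqref{flux}.

(iii) Let $u\in Y_+$ or $u\in\Delta N$. Then $u\in Z_2$, which bounds $|\nabla u|_{3,3}$ and, by \eqref{flux}, also $[\nabla u]$. Moreover $\omega^{7/2}\nabla u$ is bounded. This follows from Lemma \ref{LZ}(iii) with $k=s=3$ in the first case, and from \eqref{ptw} in the second.

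(iv) Write $\phi(u)=\psi(u)u$ with $\psi$ smooth, and note that
\[
\nabla\phi(u)=\phi'(u)\nabla u,\qquad\nabla^2\phi(u)=\phi'(u)\nabla^2u+\phi''(u)[\nabla u,\nabla u].
\]
By Lemma \ref{LZ}(i) and (ii), these three expressions are $C^1$ functions of $u\in N$ with values in $Z_1$, $Z_2$ and $Z_2$, respectively. The claim follows from \eqref{equiv}.
\end{proof}

\subsection{Solution to the linearized problem}

\begin{Lemma}\label{Lconv}
Let $K$ be smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $-d$, where $d=1$ or $2$. Then $\|\omega^d(K*f)\|_{L^\infty}\le C_K\|f\|_Y$.
\end{Lemma}

\begin{proof}
Let $\|f\|_Y=1$, so that $|f|\le\omega^{-3}$. For $|x|\le1$ the bound is immediate. For $R=|x|\ge1$, write
\[
K*f(x)=K(x)\int\chi_Rf\,dy+\int\big(K(x-y)-K(x)\big)\chi_Rf\,dy+\int K(x-y)(1-\chi_R)f\,dy .
\]
Up to a constant factor, the three terms are bounded by
\[
R^{-d}[f],\qquad R^{-d-1}\int_{|y|<R/2}|y|^{-2}\,dy,\qquad\int_{|y|>R/4}|x-y|^{-d}|y|^{-3}\,dy .
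\]
Each of these is $O(R^{-d})$. For the last one, substitute $y=Rz$.
\end{proof}

\begin{Proposition}\label{Plin}
For every $(g,f,h)\in\mathcal Y$, the system \eqref{lin} has exactly one solution $(\sigma,v,\vartheta)=\mathcal T(g,f,h)$ in $\Lambda$. The linear map $\mathcal T:\mathcal Y\to\Lambda$ is bounded.
\end{Proposition}

\begin{proof}
Let $\lambda=(\kappa\bar\rho a)^{1/2}$. The fundamental solutions of $-\Delta$, of the Stokes system \cite[Chapter IV]{Ga} and of $1-\lambda^2\Delta$ are
\[
\Gamma=\frac1{4\pi|x|},\qquad E_{ij}=\frac1{8\pi}\Big(\frac{\delta_{ij}}{|x|}+\frac{x_ix_j}{|x|^3}\Big),\qquad K_\lambda=\lambda^{-2}e^{-|x|/\lambda}\,\Gamma .
\]
Define
\begin{gather*}
\vartheta=\tilde\alpha^{-1}\Gamma*h,\qquad v=\mu^{-1}E*f-\Gamma*\nabla g,\qquad p=-\sum_j\partial_j\Gamma*f_j,\\
\Pi=p+(2\mu+\mu')g-\kappa\bar\rho b\,\tilde\alpha^{-1}h,\qquad\sigma=K_\lambda*\Pi .
\end{gather*}
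Then $\nabla\cdot v=g$ and
\begin{equation}\label{poisson}
\Delta p=\nabla\cdot f,\qquad\mu\Delta v=\nabla p-f+\mu\nabla g,\qquad-\tilde\alpha\Delta\vartheta=h,\qquad\sigma-\lambda^2\Delta\sigma=\Pi,
\end{equation}
and these equations imply \eqref{lin}.

To estimate the solution, suppose that $\|(g,f,h)\|_{\mathcal Y}=1$. Lemmas \ref{LY}(iii) and \ref{Lconv} give
\[
\omega\big(|v|+|\vartheta|\big)+\omega^2\big(|\nabla v|+|\nabla\vartheta|+|p|\big)\le C .
\]
Applying Lemma \ref{LZ}(iv) to \eqref{poisson}, we get first $|p|_{4,2}\le C$ and then $|v|_{5,1}+|\vartheta|_{5,1}\le C$. Thus $v,\vartheta$ are bounded in $J$, and $\Pi$ is bounded in $Z_2$.

Next, $\omega^4K_\lambda$ and $\omega^4\nabla K_\lambda$ are integrable, and $\omega(x)\le\omega(x-y)\omega(y)$. Young's inequality therefore bounds $\sigma$ and $\nabla\sigma$ in $Z_2$. By \eqref{poisson}, $\Delta\sigma$ is bounded in $Z_2$ too.

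Hence both $u=\sigma$ and $u=\vartheta$ satisfy $\|u\|_J+\|\Delta u\|_{Z_2}\le C$. Lemma \ref{LZ}(iv) gives $|\nabla^2u|_{4,2}\le C|u|_{6,0}\le C$, and \eqref{ptw} bounds $\omega^2\nabla^2u$. By \eqref{equiv}, $\|(\sigma,v,\vartheta)\|_\Lambda\le C$.

For uniqueness, let $(g,f,h)=0$ and recall that a harmonic function tending to zero at infinity vanishes. The third equation gives $\vartheta=0$. The divergence of the second shows that $\sigma-\lambda^2\Delta\sigma$ is harmonic, hence zero, and so $\sigma=0$ by the Fourier transform. Finally $v$ is harmonic, so $v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Write $U=(\sigma,v,\vartheta)$ and $S=(G,F,H)$. We first check that \eqref{rhs} defines a $C^1$ map
\[
\mathcal G:(U,S)\mapsto(g,f,h)
\]
from a neighborhood of the origin in $\Lambda\times\mathcal Y$ into $\mathcal Y$. Only small values of $(\sigma,\vartheta)$ occur, so we may extend $\varrho$ and $\theta P_\theta-\bar\theta\bar P_\theta$ to smooth functions of $(\sigma,\vartheta)\in\R^2$. By Lemma \ref{LY}(iv), both are $C^1$ functions of $U$ with values in $N$. All the other operations in \eqref{rhs} are bounded multilinear maps, as follows.
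\begin{itemize}
\item By Lemma \ref{LY}(ii), $\rho v\in J$, and the divergences of $\varrho v$, $\rho v\otimes v$ and $\rho v\vartheta$ lie in $Y_+$. In particular $g\in Y_+$.
\item By Lemma \ref{LY}(iii), $\nabla\Delta\varrho$ and $\nabla\Delta(\varrho-a\sigma-b\vartheta)$ lie in $Y$.
\item By Lemma \ref{LY}(i), $\rho F$ and $\varrho\nabla\Delta\varrho$ lie in $Y$, while $|v|^2G$ and $\theta P_\theta\,g$ lie in $Y_+$.
\item Each term of $\Psi$ and $\Phi$ is a product of at least two of $\nabla v,\nabla\rho,\Delta\rho\in Z_2$, possibly multiplied by $\rho\in Z_0$. Hence $\Psi,\Phi\in Z_4\subset Y_+$.
\end{itemize}
When $S=0$, every term of \eqref{rhs} vanishes to second order at $U=0$. For $\varrho-a\sigma-b\vartheta$ this is Lemma \ref{LY}(iv) and the choice of $a,b$. Thus $\mathcal G(0,0)=0$ and $D_U\mathcal G(0,0)=0$.

By Proposition \ref{Plin}, a small $U\in\Lambda$ solves the stationary problem if and only if
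\[
U-\mathcal T\mathcal G(U,S)=0 .
\]
The $U$-derivative of the left-hand side at the origin is the identity. The implicit function theorem gives $r_*,d_*>0$ such that, for $\|S\|_{\mathcal Y}\le d_*$, there is exactly one solution with $\|U\|_\Lambda\le r_*$. This solution is a $C^1$ function of $S$, and
\[
\|U\|_\Lambda+\|g\|_Y\le C\|S\|_{\mathcal Y}.
\]
Take $\epsilon_0\le\min(r_*,1)$. If $c_0\le1$ is small enough, \eqref{dataY} gives $\|S\|_{\mathcal Y}\le d_*$, $\|U\|_\Lambda<\epsilon$ and
\[
\|\omega^{-1}\nabla\cdot v\|_{L^1}\le C\|\omega^3g\|_{L^\infty}\le\epsilon .
\]
So $U\in\dot\Lambda_\epsilon$, with $V_1=0$ and $V_2=\nabla\cdot v$. The uniqueness assertion follows from $\epsilon\le r_*$. \qed

\section{Non-stationary problem}

In this section $U=(\rho-\bar\rho,v,\theta-\bar\theta)$, and $U^*$ is the same triple for the stationary solution. Divide the second equation of \eqref{nsk} by $\rho$ and the third by $C_V\rho$. The system becomes $U_t+LU=\mathcal N(U)$, where
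\[
L\begin{pmatrix}n\\ w\\ \zeta\end{pmatrix}=
\begin{pmatrix}
\bar\rho\nabla\cdot w\\[1mm]
\bar\rho^{-1}\big(-\mathcal Aw+\bar P_\rho\nabla n+\bar P_\theta\nabla\zeta\big)-\kappa\nabla\Delta n\\[1mm]
(C_V\bar\rho)^{-1}\big(-\tilde\alpha\Delta\zeta+\bar\theta\bar P_\theta\nabla\cdot w\big)
\end{pmatrix}
\]
and
\begin{align*}
\mathcal N_1&=G-\nabla\cdot\big((\rho-\bar\rho)v\big),\\
\mathcal N_2&=-(v\cdot\nabla)v+\Big(\frac1\rho-\frac1{\bar\rho}\Big)\mathcal Av-\Big(\frac{P_\rho}\rho-\frac{\bar P_\rho}{\bar\rho}\Big)\nabla\rho-\Big(\frac{P_\theta}\rho-\frac{\bar P_\theta}{\bar\rho}\Big)\nabla\theta+F-\frac v\rho G,\\
C_V\mathcal N_3&=-C_Vv\cdot\nabla\theta+\tilde\alpha\Big(\frac1\rho-\frac1{\bar\rho}\Big)\Delta\theta-\Big(\frac{\theta P_\theta}\rho-\frac{\bar\theta\bar P_\theta}{\bar\rho}\Big)\nabla\cdot v\\
&\qquad+\frac1\rho\Big(\Psi+\Phi+H+\big(\tfrac12|v|^2-C_V\theta\big)G\Big).
\end{align*}
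Since $LU^*=\mathcal N(U^*)$, the problem for $u=U-U^*$ is
\begin{equation}\label{pert}
u_t+Lu=\mathcal R(u):=\mathcal N(U^*+u)-\mathcal N(U^*),\qquad u(0)=u_0 .
\end{equation}

To account for the extra derivative of the density, we attach to any triple $u=(n,w,\zeta)$ the vectors
\[
\tilde u=(n,\nabla n,w,\zeta),\qquad Qu=(\tilde u,\nabla\tilde u),\qquad Du=(\nabla u,\nabla^2u).
\]
Then $\|u\|_{4,3,3}\simeq\|\tilde u\|_3$ and $\|\nabla u\|_{4,3,3}\simeq\|\nabla\tilde u\|_3$. The formulas above show that $\widetilde{\mathcal N}=(\mathcal N_1,\nabla\mathcal N_1,\mathcal N_2,\mathcal N_3)$ has the form
\begin{equation}\label{form}
\widetilde{\mathcal N}(U)=A(QU)\,DU+B(QU)\,\tilde S,\qquad A(0)=0,
\end{equation}
where $\tilde S=(G,\nabla G,F,H)$ and the matrices $A,B$ are smooth near $0$. In particular, each term of $\nabla\nabla\cdot((\rho-\bar\rho)v)$ is a component of $QU$ times a component of $DU$. Also $\Psi$ and $\Phi$ are of the form $A(QU)\nabla v$, because $QU$ includes $\nabla v$, $\nabla\rho$ and $\nabla^2\rho$. We shall use nothing about $\mathcal N$ except \eqref{form}.

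By Theorem \ref{T1} and Lemma \ref{LY}(iv), $U^*$ has norm at most $C\epsilon$ in $N\times J\times N$. Put $Q^*=QU^*$ and $W^*=(DU^*,\tilde S)$. From \eqref{small}, \eqref{ptw} and \eqref{equiv} we obtain
\begin{equation}\label{star}
\|\omega Q^*\|_{L^\infty}+\|\nabla Q^*\|_1+\|\omega^2W^*\|_{L^\infty}+\|W^*\|_2\le C\epsilon .
\end{equation}

\subsection{Estimates for the nonlinear terms}

Write $\|f\|_{\dot H^{-1}}=\||\xi|^{-1}\hat f\|$ and $\|f\|_{*,k}=\|f\|_k+\|f\|_{\dot H^{-1}}$. The inequalities of Sobolev and Hardy, and their duals, state that
\begin{equation}\label{hardy}
\|\varphi\|_{L^6}+\|\omega^{-1}\varphi\|\le C\|\nabla\varphi\|\quad(\varphi\in H^1),\qquad
\|f\|_{\dot H^{-1}}\le C\min\big(\|f\|_{L^{6/5}},\|\omega f\|\big).
\end{equation}
Put $\|\varphi\|_{\mathcal M}=\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_1$. The Leibniz rule and the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ give
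\begin{equation}\label{mult}
\|\varphi z\|_k\le C\|\varphi\|_{\mathcal M}\|z\|_k\qquad(k=0,1,2).
\end{equation}
For $\varphi\in H^2$ we also have $\|\varphi\|_{\mathcal M}\le C\|\nabla\varphi\|_1$, by \eqref{hardy} and $W^{1,6}\subset L^\infty$.

Fix $r_0\in(0,1]$ so small that, whenever $\epsilon\le r_0$ and $\|\tilde u\|_3\le r_0$, the values of $Q^*+Qu$ lie in a fixed closed ball about $0$ on which $A$ and $B$ are smooth.

\begin{Lemma}\label{Lnl}
Suppose that $\epsilon$, $\|\tilde u_1\|_3$ and $\|\tilde u_2\|_3$ are at most $r_0$. Put $u=u_1-u_2$ and $\mathcal D=\widetilde{\mathcal R}(u_1)-\widetilde{\mathcal R}(u_2)$. Then
\begin{align}
\|\mathcal D\|_{*,k}&\le C\big(\epsilon+\|\tilde u_2\|_3\big)\|\nabla\tilde u\|_{k+1}+C\|\nabla\tilde u_1\|_3\|\tilde u\|_{k+1}\qquad(k=0,2),\label{nl1}\\
\|\mathcal D\|_1&\le C\|\tilde u\|_3 .\label{nl2}
\end{align}
\end{Lemma}

\begin{proof}
Write $q=Qu$, $y=Du$, $q_i=Qu_i$ and $y_i=Du_i$. By \eqref{form},
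\begin{align*}
\mathcal D=A(Q^*+q_2)\,y&+\big(A(Q^*+q_1)-A(Q^*+q_2)\big)(DU^*+y_1)\\
&+\big(B(Q^*+q_1)-B(Q^*+q_2)\big)\tilde S .
\end{align*}
Since $A(0)=0$, Taylor's formula expresses each component of $\mathcal D$ as a finite sum of terms
\[
\psi\,Q^*y,\qquad\psi\,q_2y,\qquad\psi\,y_1q,\qquad\psi\,W^*q .
\]
Here each factor stands for one of its components, and $\psi$ is a smooth function of $(Q^*,q_1,q_2)$. The chain rule and $H^1\subset L^4$ give $\|\psi\|_{\mathcal M}\le C$. By \eqref{star}--\eqref{mult}, the four terms obey the following bounds, up to constant factors.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l}
\text{term}&\text{in }H^k,\ k=0,2&\text{in }\dot H^{-1}\\ \hline
\psi\,Q^*y&\epsilon\|y\|_k&\|\omega Q^*\|_{L^\infty}\|y\|\le C\epsilon\|y\|\\
\psi\,q_2y&\|q_2\|_2\|y\|_k&\|q_2\|_{L^3}\|y\|\le C\|q_2\|_2\|y\|\\
\psi\,y_1q&\|y_1\|_2\|q\|_k&\|y_1\|_{L^3}\|q\|\le C\|y_1\|_2\|q\|\\
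\psi\,W^*q&\epsilon\|\nabla q\|_k&\|\omega^2W^*\|_{L^\infty}\|\omega^{-1}q\|\le C\epsilon\|\nabla q\|
\end{array}
\]
In the last row, the $H^2$ bound comes from $\|q\|_{\mathcal M}\|W^*\|_2$, and the $L^2$ bound comes from Hardy's inequality, as in the right-hand column. Now \eqref{nl1} follows from
\begin{gather*}
\|y\|_k+\|\nabla q\|_k\le C\|\nabla\tilde u\|_{k+1},\qquad\|q\|_k\le C\|\tilde u\|_{k+1},\\
\|q_2\|_2\le C\|\tilde u_2\|_3,\qquad\|y_1\|_2\le C\|\nabla\tilde u_1\|_3 .
\end{gather*}
For \eqref{nl2}, apply \eqref{mult} with $k=1$ to the same four terms, measuring $Q^*,q_2,q$ in $\mathcal M$ and $y,y_1,W^*$ in $H^1$.
\end{proof}

\subsection{Estimate for the linearized problem}

For $0<T\le\infty$, let $X^k_T$ be the Banach space of triples $u$ with $\tilde u\in C([0,T);H^{k+1})$ and
\[
\|u\|_{X_T^k}=\sup_{0\le t<T}\|\tilde u(t)\|_{k+1}+\Big(\int_0^T\|\nabla\tilde u(t)\|^2_{k+1}\,dt\Big)^{1/2}<\infty .
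\]

\begin{Lemma}\label{Llin}
Let $k\in\{0,2\}$, $\tilde u_0\in H^{k+1}$ and $\tilde f\in L^2(0,T;H^k\cap\dot H^{-1})$. The problem $u_t+Lu=f$, $u(0)=u_0$ has a unique solution in $X^k_T$, and
\begin{equation}\label{maxreg}
\|u\|_{X^k_T}^2\le C\Big(\|\tilde u_0\|_{k+1}^2+\int_0^T\|\tilde f(t)\|^2_{*,k}\,dt\Big)
\end{equation}
with $C$ independent of $T$. If $T=\infty$, then $\|\tilde u(t)\|_{k+1}\to0$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
The Fourier transform turns the problem into a linear ordinary differential equation for almost every $\xi$. This proves uniqueness and defines $\hat u=(\hat n,\hat w,\hat\zeta)$. Put $m=\bar P_\rho+\kappa\bar\rho|\xi|^2$ and
\[
e_0=\frac m{\bar\rho}|\hat n|^2+\bar\rho|\hat w|^2+\frac{C_V\bar\rho}{\bar\theta}|\hat\zeta|^2,\qquad
e_1=\re\big(i\hat n\,\overline{\xi\cdot\hat w}\big).
\]
Because $\kappa>0$, we have $m\simeq1+|\xi|^2$. Hence $e_0\simeq|\hat{\tilde u}|^2$ and $|e_1|\le Ce_0$, uniformly in $\xi$. When $f=0$, the equations give
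\begin{align*}
\tfrac12\partial_te_0&=-\mu|\xi|^2|\hat w|^2-(\mu+\mu')|\xi\cdot\hat w|^2-\frac{\tilde\alpha}{\bar\theta}|\xi|^2|\hat\zeta|^2,\\
\partial_te_1&=\bar\rho|\xi\cdot\hat w|^2-\frac{|\xi|^2}{\bar\rho}\Big(m|\hat n|^2+\bar P_\theta\re\big(\hat n\overline{\hat\zeta}\big)+(2\mu+\mu')e_1\Big)\\
&\le-\frac m{2\bar\rho}|\xi|^2|\hat n|^2+C|\xi|^2\big(|\hat w|^2+|\hat\zeta|^2\big).
\end{align*}
Note that $\mu+\mu'>0$. For a small fixed $\eta>0$, the quadratic form $e=e_0+\eta e_1$ therefore satisfies $e\simeq|\hat{\tilde u}|^2$ and $\partial_te\le-2c|\xi|^2e$.

A nonzero $f$ adds at most $Ce^{1/2}|\hat{\tilde f}|$ to $\partial_te$. By Young's inequality,
\begin{equation}\label{ode}
\partial_te+c|\xi|^2e\le C|\xi|^{-2}|\hat{\tilde f}|^2,
\end{equation}
and so
\[
\sup_{0\le t<T}e+|\xi|^2\int_0^Te\,dt\le Ce|_{t=0}+C|\xi|^{-2}\int_0^T|\hat{\tilde f}|^2\,dt .
\]
Multiply by $(1+|\xi|^2)^{k+1}$ and integrate in $\xi$. Since
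\[
(1+|\xi|^2)^{k+1}|\xi|^{-2}\le C\big((1+|\xi|^2)^k+|\xi|^{-2}\big),
\]
we obtain \eqref{maxreg}. We also obtain that $(1+|\xi|^2)^{k+1}\sup_te$ is integrable in $\xi$. Dominated convergence then gives the continuity of $\tilde u$ in $H^{k+1}$.

Finally, let $T=\infty$. For almost every $\xi$ the right-hand side of \eqref{ode} is integrable in time, so $e\to0$ as $t\to\infty$. Dominated convergence gives $\|\tilde u(t)\|_{k+1}\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $\epsilon,r\le r_0$ and $k\in\{0,2\}$. Suppose that
\[
\|u_1\|_{X^2_T}\le r,\qquad\sup_{t<T}\|\tilde u_2(t)\|_3\le r,\qquad u_1-u_2\in X_T^k .
\]
By \eqref{nl1} and \eqref{maxreg}, the solution of $z_t+Lz=\mathcal R(u_1)-\mathcal R(u_2)$, $z(0)=0$ satisfies
\begin{equation}\label{contr}
\|z\|_{X^k_T}\le C_1(\epsilon+r)\|u_1-u_2\|_{X_T^k},
\end{equation}
where $C_1$ does not depend on $T$, $\epsilon$ or $r$. Fix $r\le r_0$, and decrease $\epsilon_0$, so that $\epsilon_0\le r$ and $2C_1r\le\frac12$.

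\medskip
\noindent{\bf Step 1. Existence.} For $u$ in the closed ball of radius $r$ in $X^2_\infty$, let $\mathcal Ku$ be the solution of $z_t+Lz=\mathcal R(u)$, $z(0)=u_0$. Since $\mathcal R(0)=0$, Lemma \ref{Llin} gives
\[
\|\mathcal K0\|_{X^2_\infty}\le C\|u_0\|_{4,3,3}\le r/4
\]
if $\delta$ is small. By \eqref{contr} with $k=2$, the map $\mathcal K$ has Lipschitz constant at most $\frac12$, and so it sends the ball into itself. Its fixed point $u$ solves \eqref{pert} and satisfies
\[
\|u\|_{X^2_\infty}\le2\|\mathcal K0\|_{X_\infty^2}\le\min\big(C\|u_0\|_{4,3,3},\,r/2\big).
\]
This proves \eqref{energy}. The last assertion of Lemma \ref{Llin} gives $\|u(t)\|_{4,3,3}\to0$, and hence $\|u(t)\|_{L^\infty}\to0$. By \eqref{nl2} and the inequality $\|\widetilde{Lu}\|_1\le C\|\tilde u\|_3$, equation \eqref{pert} shows that $\tilde u_t\in C([0,\infty);H^1)$. Thus $u\in\mathcal C_\infty$.

\medskip
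\noindent{\bf Step 2. Uniqueness.} Let $u_2\in\mathcal C_T$ be any solution with the same initial data. Let $T_1\le T$ be the largest time such that $\|\tilde u_2\|_3\le r$ on $[0,T_1)$. Then $T_1>0$, because $\|\tilde u_0\|_3\le r/2$. For every $T'<T_1$ we have $u-u_2\in X^0_{T'}$, and \eqref{contr} with $k=0$ gives
\[
\|u-u_2\|_{X^0_{T'}}\le\tfrac12\|u-u_2\|_{X^0_{T'}} .
\]
So $u_2=u$ on $[0,T_1)$. If $T_1<T$, continuity gives $\|\tilde u_2(T_1)\|_3\le r/2$, which contradicts the maximality of $T_1$. Hence $u_2=u$ on $[0,T)$. \qed

\end{document}
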